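# Generating stochastic trajectories with general global constraints in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how to generate exactly Brownian bridges with a prescribed value of $\int_0^{t_f}dt\,\mathcal V(X(t))$, for a general smooth observable $\mathcal V$ and any non-degenerate value. The method applies in any fixed dimension, to several simultaneous constraints, and to particles in a potential. It needs no exact propagator and has no discretisation bias. We prove that its mean running time is polynomial in the parameters of the problem and in the *logarithm* of the inverse probability density of the constraint. Exponentially rare trajectories can therefore be generated exactly in polynomial time, even when no equivalent tilted ensemble exists.

## 1. Introduction

An overdamped particle in a potential $\Psi$ on $\mathbb R^d$ obeys the Langevin equation

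$$\dot X(t)=-\nabla\Psi(X(t))+\sqrt{2D}\,\eta(t),\tag{1}$$

where $\eta$ is a standard Gaussian white noise. Brownian motion is the case $\Psi=0$. Studies of interfaces and of dynamical large deviations often concern only the trajectories for which

$$X(0)=X_0,\qquad X(t_f)=X_f,\qquad \int_0^{t_f}dt\,\mathcal V(X(t))=A_f .\tag{2}$$

These trajectories have probability zero. Even those that come close are typically exponentially rare when $t_f$ is large or $D$ is small.

For the endpoint conditions alone, a Doob transform gives an effective Langevin equation [1]. Linear integral constraints are covered by Gaussian conditioning [2, 3]. De Bruyne, Majumdar, Orland and Schehr [4] applied the Doob transform to the pair formed by the position and the running integral. For one-dimensional Brownian motion they obtained the effective force in closed form for the area and the occupation time, and as a ratio of contour integrals for $\mathcal V=X^2$. They left open the case of a general $\mathcal V$, including $X^n$ with $n>2$, as well as higher dimensions and interacting particles. Monthus [5] extended the formalism to general Markov processes, but its use still requires the joint propagator.

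Other methods avoid this propagator. The driven process of Chetrite and Touchette [6] reproduces the conditioned one only asymptotically, and only when ensembles are equivalent. Exponential tilting fails already for the Ornstein–Uhlenbeck process with $\mathcal V=X^n$, $n>2$ [7, 8]. Guided proposals [9] and Monte Carlo on the constraint manifold [10] are much more general, but they use a time discretisation and return weighted or correlated samples.

Exact rejection methods for diffusions go back to Beskos and Roberts [11]. The closest result is that of Blanchet, Jin and Liu [12], who sample bridges of uniformly elliptic diffusions at a cost polynomial in the duration, for fixed endpoints. It does not cover (2), because no noise acts on the running integral. To our knowledge, no exact sampler for (2) with a general nonlinear $\mathcal V$ was known.

In this paper we construct such a sampler and prove that it runs in polynomial mean time. It builds on three earlier ideas.

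- Solving a constraint for a few variables and correcting by a weight comes from conditional Monte Carlo [13] and probabilistic divide-and-conquer [14].
- Combining rounding, dynamic programming and rejection is due to Dyer [15]. A graph of cells, completed by proposals for irregular paths, is used in [12].
- Brownian paths with guaranteed error bounds were introduced in [16, 17].

Two further steps are needed here. The first is a local inversion of the constraint with polynomial bounds, which controls the acceptance rate however rare the constraint is. The second is a guaranteed quadrature along a Brownian path with error $o(1/N)$ at cost $O(N)$. It keeps the mean cost finite, whereas an earlier exact method based on guaranteed error bounds has infinite mean cost [18].

Section 2 states the result and derives an exact representation of the constrained measure. Section 3 turns it into an algorithm and bounds the cost. Section 4 treats specific constraints, and Section 5 discusses limitations. Technical estimates are proved in the appendices.

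## 2. Generating bridges with general fixed observables

### 2.1. Setting and main result

We rescale the trajectory as

$$X(t\,t_f)=X_0+t(X_f-X_0)+\sqrt{2Dt_f}\,x(t),\qquad 0\le t\le1 .$$

For $\Psi=0$, $x$ is a standard Brownian bridge, whose law and expectation we denote by $\mathbb P$ and $\mathbb E$. For a non-explosive dynamics (1), Girsanov's formula reweights this law by $\exp(-\int\mathcal U)$, where $\mathcal U=|\nabla\Psi|_2^2/(4D)-\nabla^2\Psi/2$. We assume that $\mathcal U$ has a lower bound $\mathcal U_0$. We are thus led to the functionals

$$F(x)=\int_0^1dt\,V(t,x(t))\in\mathbb R^k,\qquad \Phi(x)=\int_0^1dt\,U(t,x(t)),\tag{3}$$

with $V=t_f\mathcal V(X)$ and $U=t_f[\mathcal U(X)-\mathcal U_0]\ge0$. The constraint is $F(x)=a$, where $a=A_f$.

We write $|\cdot|$ for the maximum norm, $|\cdot|_2$ for the Euclidean norm, and $\|x\|=\sup_t|x(t)|$. We allow any $V$ and any $U\ge0$ that satisfy the following conditions, for a known $\Lambda\ge1$ and an integer $q\ge1$.

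**(H1)** $U$ and $V$ are $C^4$. Their partial derivatives of orders $0$ to $4$ at $(t,y)$ are bounded by $\Lambda(1+|y|)^q$.

**(H2)** For every continuous $x$ with $x(0)=x(1)=0$ and $|F(x)-a|\le1/\Lambda$, there are times $t_1,\dots,t_k$ and spatial directions $\alpha_1,\dots,\alpha_k\in\{1,\dots,d\}$ such that

$$\Big|\det\big[\partial_{\alpha_j}V_i(t_j,x(t_j))\big]_{i,j\le k}\Big|\ge\frac1{\Lambda(1+\|x\|)^q}.\tag{4}$$

Condition (H2) says that $a$ is not a critical value of $F$. Some such condition is necessary: if $V$ is constant near the origin, the law of $F$ has an atom. Section 4 shows that (H2) is mild.

The constrained measure is defined on bounded continuous functionals $f$ by

$$\mu(f)=\lim_{\delta\to0}\,(2\delta)^{-k}\,\mathbb E\big[f(x)\,e^{-\Phi(x)};\ |F(x)-a|\le\delta\big],\qquad Z=\mu(1).\tag{5}$$

The probability density of the observable at $a$ is $p=Z/\mathbb E[e^{-\Phi}]$. Below, $C$ and $c$ are computable constants that depend only on $d,k,q$ and may change from line to line. Jensen's inequality and (H1) give $\ln(1/Z)\le\ln(1/p)+C\Lambda$.

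We use a real-number cost model, as in [12]. One unit is charged for each arithmetic operation, comparison, integer part, elementary function, memory access, and uniform or Gaussian variate. One unit is also charged for a point evaluation of $U$, $V$ or one of their derivatives.

**Main result.** *Assume (H1) and (H2).*

*(i) The limit (5) exists and defines a finite measure on $\{F=a\}$. If some bridge with Lipschitz constant $L$ satisfies $F=a$, then $Z>0$ and $\ln(1/Z)\le C(\Lambda+L)^c$.*

*(ii) If $Z>0$, the algorithm of Section 3.3 selects a path $x^*$ whose law is exactly $\mu/Z$. It is given neither $Z$ nor $L$. Its mean number of operations is at most*

$$\mathcal T=C\big(\Lambda+\max\{0,\ln(1/Z)\}\big)^c .$$

*(iii) For any $\varepsilon\in(0,1/2)$, it can then output a piecewise quadratic function that is guaranteed to lie within uniform distance $\varepsilon$ of this same path $x^*$. The additional mean cost is at most $\mathcal T\varepsilon^{-2}\ln^2(1/\varepsilon)$.*

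### 2.2. Enforcing the constraint with $k$ coefficients

We use Lévy's expansion of the bridge,

$$x=\sum_\lambda\xi_\lambda h_\lambda,\qquad h_\lambda(t)=2^{-n/2}\,h(2^nt-i)\,e_\alpha,\qquad h(u)=\max\{0,\min(u,1-u)\}.\tag{6}$$

The index $\lambda=(n,i,\alpha)$ consists of a level $n\ge0$, a position $0\le i<2^n$ and a direction $\alpha$, with unit vector $e_\alpha$. Indices are ordered lexicographically. Under $\mathbb P$, the $\xi_\lambda$ are independent standard Gaussians. The coefficients of levels below $n$ are equivalent to the values of $x$ at the multiples of $2^{-n}$.

We measure the roughness of a path by $\rho(x)=\sup_\lambda2^{-n/4}|\xi_\lambda|$. If $t$ lies in a dyadic interval $I$ of level $n$ with left endpoint $t_I$, then

$$|x(t)-x(t_I)|\le5\rho\,2^{-n/4}.\tag{7}$$

Indeed, the levels below $n$ contribute at most $1.5\rho2^{-n/4}$ and the others at most $3.2\rho2^{-n/4}$. In particular $\|x\|\le5\rho$. A union bound, with $2^{n/2}\ge1+\frac n2\ln2$, gives

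$$\mathbb P(\rho>u)\le4d\,e^{-u^2/2},\qquad u\ge3.\tag{8}$$

Let $R\ge\max(\Lambda,8)$ be an integer, which will be the roughness scale. Let $B$ be the smallest power of two with $B\ge40\,k\,k!\,d\,R(1+11R)^q$, and define

$$2^\ell=B^{4k+12},\quad s=\tfrac14\,2^{-3\ell/2},\quad \Gamma=\frac{B^{k+1}}s,\quad r=B^{-k-5},\quad \gamma=\frac r{8\Gamma},\quad K=e^2\Big(\frac\Gamma\gamma\Big)^k.\tag{9}$$

Here $s$ is the area under a tent of level $\ell$. All these numbers and their inverses are at most $CR^c$. We can therefore fix $R_*\ge8$, depending only on $d,k,q$, such that

$$8e^3d\,2^RK(R)\,e^{-(R-2)^2/2}\le e^{-R^2/4}\qquad\text{for all }R\ge R_*.\tag{10}$$

From now on $R\ge\max(\Lambda,R_*)$.

A *frame* is a $k$-tuple of indices of level $\ell$. Let $t_j$ be the left endpoint of the support of its $j$-th tent and $\alpha_j$ its direction, and set $M_{ij}=\partial_{\alpha_j}V_i(t_j,x(t_j))$. We call the frame *good* if $|\det M|\ge1/(2B)$, which forces its indices to be distinct. When good frames exist we select the first one.

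This choice depends only on the levels below $\ell$. We may thus write $x=(x',\xi)$, where $\xi\in\mathbb R^k$ collects the frame coefficients and $x'$ all the others. Given $x'$, the vector $\xi$ has the standard Gaussian density $\varphi$.

Appendix A proves the following four properties.

**(P1)** If $\rho(x)\le2R$ and $|F(x)-a|\le1/\Lambda$, a good frame exists.

For the other three, fix $x'$ with a good frame and roughness at most $2R$. Regard $F$ and $\Phi$ as functions of $\xi$ on the cube $\mathcal C=\{|\xi|\le2R\,2^{\ell/4}\}$, and let $J=\partial F/\partial\xi$.

**(P2)** On $\mathcal C$, the functions $F$ and $\Phi$ are 1-Lipschitz, and

$$|\xi-\hat\xi|\le\Gamma\,|F(\xi)-F(\hat\xi)|,\qquad \Gamma^{-k}\le|\det J|\le1.$$

**(P3)** The map $\xi\mapsto\xi-(sM)^{-1}(F(\xi)-a)$ is $\frac12$-Lipschitz on $\mathcal C$, and $(sM)^{-1}$ has norm at most $\Gamma/2$. If $\rho(x)\le R+2$ and $|F(x)-a|\le8\gamma$, the equation $F=a$ has a solution in $\mathcal C$ within distance $r$ of $\xi$.

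**(P4)** If $\xi,\hat\xi\in\mathcal C$ and $|\xi-\hat\xi|\le r$, then $\varphi(\hat\xi)\le e\,\varphi(\xi)$.

By (P2), $F=a$ has at most one solution $\xi^*$ in $\mathcal C$. When it exists, we call $x^*=(x',\xi^*)$ the projection of $x$ at scale $R$.

### 2.3. An exact representation of the constrained measure

Fix an integer $R_0\ge\max(\Lambda,R_*)$. We split the paths according to their roughness with the partition of unity

$$\chi_{R_0}(\rho)=\min\{1,(R_0+1-\rho)_+\},\qquad \chi_R(\rho)=(1-|\rho-R|)_+\quad(R>R_0).$$

At scale $R$, let $\kappa(u)=\prod_{j\le k}\gamma^{-1}(1-|u_j|/\gamma)_+$, which is a probability density on $[-\gamma,\gamma]^k$. Define the weight

$$w_R(x)=\chi_R(\rho(x^*))\;\kappa(\xi-\xi^*)\;\frac{\varphi(\xi^*)}{\varphi(\xi)}\;\frac{e^{-\Phi(x^*)}}{|\det J(\xi^*)|},\tag{11}$$

with $w_R=0$ when $x^*$ is not defined. If $w_R(x)>0$, then $|\xi-\xi^*|\le\gamma$. Properties (P2) and (P4) then give

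$$\rho(x)\le R+2,\qquad |F(x)-a|\le\gamma,\qquad w_R(x)\le Ke^{-\Phi(x)},\qquad \rho(x)>R-2\ \text{ if }R>R_0.\tag{12}$$

We claim that

$$\mu(f)=\sum_{R\ge R_0}\mathbb E\big[f(x^*)\,w_R(x)\big].\tag{13}$$

To prove this, integrate over $\xi$ at fixed $x'$. The factor $\varphi(\xi)$ cancels and $\kappa$ integrates to one, so

$$\mathbb E[f(x^*)w_R\,|\,x']=f(x^*)\,\chi_R(\rho(x^*))\,\frac{\varphi(\xi^*)\,e^{-\Phi(x^*)}}{|\det J(\xi^*)|}=:\mathcal D_R(x',a).\tag{14}$$

Now insert $1=\sum_R\chi_R(\rho(x))$ in (5) and take $\delta\le1/\Lambda$. By (P1), every path contributing to the $R$-th term has a good frame. The change of variables $\xi\mapsto a'=F(\xi)$ turns this term into

$$(2\delta)^{-k}\int_{|a'-a|\le\delta}da'\ \mathbb E\big[\mathcal D_R(x',a')\big].$$

The function $\mathcal D_R(x',\cdot)$ is bounded by $\Gamma^k\sup|f|$. It is continuous, because $F$ is a diffeomorphism on the interior of $\mathcal C$ and $\chi_R$ vanishes near the boundary. Hence each term converges to $\mathbb E[\mathcal D_R(x',a)]$.

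For $R>R_0$, equations (12) and (14), applied with $a'$ in place of $a$, bound the term by $K(R)\,\mathbb P(\rho>R-2)\sup|f|$. This is summable by (8). Dominated convergence proves (13), and with it the first statement of (i).

The same computation compares a thin shell around the constraint with the constraint itself:

$$\mathbb E\big[e^{-\Phi};\ \rho\le R-1,\ |F-a|\le8\gamma\big]\le e^2Z.\tag{15}$$

To see this, take $R_0=R$ and fix $x'$. If the event in (15) occurs for some $\xi$, then (P1) and (P3) show that $\xi^*$ exists and that all such $\xi$ lie within $r$ of it. Moreover $\chi_R(\rho(x^*))=1$. By (P2) and (P4), the conditional expectation of the left side is at most

$$(2r)^ke^2\varphi(\xi^*)e^{-\Phi(x^*)}\le e^2\,\mathcal D_R(x',a),$$

where $f=1$. Averaging over $x'$ gives (15).

The estimate (15) is a relative one, although the shell is only polynomially thin. This is what removes the factor $1/Z$ from the cost. It also yields the second statement of (i), as shown in Appendix B.

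## 3. Generating rare trajectories in polynomial time

By (13), it suffices to find explicit measures that dominate the $w_R\,d\mathbb P$ and whose total mass is not much larger than $Z$.

### 3.1. An effective jump distribution for the regular paths

In this subsection $R=R_0$. Set $N=(16B^2/\gamma)^4$, which is a power of two, and $\Delta=(BN)^{-2}$. Let $z_i$ be the point of $\Delta\mathbb Z^d$ nearest to $x(i/N)$, so that $z_0=z_N=0$. Define

$$\tilde F(z)=\frac\gamma N\sum_{i=0}^{N-1}\Big\lfloor\frac{V(i/N,z_i)}\gamma\Big\rfloor,\qquad \tilde\Phi(z)=\frac1N\sum_{i=0}^{N-1}U(i/N,z_i).$$

Suppose that $\rho(x)\le2R$. The functions $U$ and $V$ are $B$-Lipschitz in the relevant region (Appendix A). By (7), passing to a Riemann sum costs at most $10RBN^{-1/4}\le\gamma$. Rounding the positions and rounding the values each cost at most $\gamma$ more. Thus

$$|z_i|\le10R,\qquad |F(x)-\tilde F(z)|\le3\gamma,\qquad |\Phi(x)-\tilde\Phi(z)|\le1.\tag{16}$$

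Let $\mathcal Z$ be the set of lattice paths with all $|z_i|\le10R$ and $|\tilde F(z)-a|\le4\gamma$. Under $\mathbb P$, the values $x_i=x(i/N)$, $0<i<N$, have the density

$$g(x)=c_N\prod_{i=0}^{N-1}e^{-N|x_{i+1}-x_i|_2^2/2},\qquad c_N=(2\pi)^{d/2}(N/2\pi)^{dN/2}.$$

For $z\in\mathcal Z$ we have $|\ln g(x)-\ln g(z)|\le22dRN^2\Delta\le1$. We take as envelope

$$H_0(x)=e^2K\,\mathbf 1_{\{z\in\mathcal Z\}}\,e^{-\tilde\Phi(z)}\,\frac{g(z)}{g(x)}.\tag{17}$$

By (16), $H_0\ge Ke^{-\Phi}$ whenever $z\in\mathcal Z$ and $\rho\le2R$. Together with (12), this gives $H_0\ge w_{R_0}$ everywhere.

The measure $H_0\,d\mathbb P$ can be normalised and sampled exactly. For lattice sites $|y|\le10R$ and $j\in\mathbb Z^k$, let $Q_N(y,j)$ be the indicator of $\{y=0,\ |\gamma j/N-a|\le4\gamma\}$, and iterate backwards

$$Q_i(y,j)=e^{-U(i/N,y)/N}\sum_{y'}e^{-N|y'-y|_2^2/2}\;Q_{i+1}\big(y',\,j+\lfloor V(i/N,y)/\gamma\rfloor\big).\tag{18}$$

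Only $|j|\le2NB/\gamma$ can be reached from $j=0$, so the table costs at most $CR^c$ operations. The total mass is

$$W_0=\mathbb E[H_0]=e^2K\,\Delta^{d(N-1)}c_N\,Q_0(0,0).$$

To sample from $H_0\,d\mathbb P/W_0$, we proceed in three steps.

1. Draw $z$ forwards in time, with jump probabilities proportional to the terms of (18).
2. Draw each $x_i$, $0<i<N$, uniformly in the cell of $z_i$.
3. Take the coefficients of levels $\ge\log_2N$ from an independent free bridge $b$.

The first step is a lattice analogue of the effective jump distribution of [4]. Here it serves only as a proposal, and its errors are removed by rejection.

We now bound $W_0$. If $\rho\le R_0-1$, then (16) gives $H_0\le e^4Ke^{-\Phi}\mathbf 1_{\{|F-a|\le7\gamma\}}$. For all other paths, $H_0\le e^3K$. Using (15), (8) and (10), we obtain

$$W_0\le e^6KZ+\tfrac12W_1,\qquad\text{where } W_1:=e^{-R_0^2/4}.\tag{19}$$

### 3.2. The rough paths

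By (12), a path with $w_R>0$ and $R>R_0$ has an index $\lambda=(n,i,\alpha)$ such that $|\xi_\lambda|>\tau:=(R-2)2^{n/4}$. We call the first such index its *witness*.

To propose these paths, draw a pair $(R,\lambda)$ with $R>R_0$ according to

$$\pi(R,\lambda)=2^{R_0-R}\;\frac{(1-2^{-R})\,2^{-Rn}}{d\,2^n}.$$

Then set $x=b\pm\tau h_\lambda$, with a free bridge $b$ and a fair sign. The law of $(R,\lambda,x)$ is $H_{R,\lambda}\,d\mathbb P/W_1$, where

$$H_{R,\lambda}(x)=W_1\,\pi(R,\lambda)\,\cosh(\tau\xi_\lambda)\,e^{-\tau^2/2}.\tag{20}$$

Since $R\ge8$, we have $(R-2)^2/4\ge R+1$, and hence $e^{\tau^2/2}\ge2^{(R+1)n}e^{(R-2)^2/2}$. If $\lambda$ is the witness, (10) therefore gives

$$H_{R,\lambda}\ge\frac{W_1\,2^{-R}}{4d}\,e^{(R-2)^2/2}\ge K(R)\ge w_R .$$

### 3.3. The algorithm and its acceptance rate

*Preparation.* Start with $R_0=\lceil\max(\Lambda,R_*)\rceil$ and compute $W_0$. Double $R_0$ and recompute until $W_0\ge W_1$.

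*Trial.* Repeat the following steps until a path is accepted.

1. With probability $W_0/(W_0+W_1)$, draw $x$ as in Section 3.1, and set $R=R_0$ and $H=H_0$.
2. Otherwise draw $(R,\lambda,x)$ as in Section 3.2 and set $H=H_{R,\lambda}$. Reject if $\lambda$ is not the witness of $x$.
3. Accept with probability $w_R(x)/H(x)$. On acceptance, return $x^*$.

Each path that contributes to a term $R>R_0$ has exactly one witness. By (13), a single trial satisfies

$$\big\langle f(x^*)\,\mathbf 1_{\rm accept}\big\rangle=\frac{\mu(f)}{W_0+W_1}.\tag{21}$$

The returned path therefore has exactly the law $\mu/Z$.

Equation (21) also shows that $Z\le W_0+W_1$ for every $R_0$. The preparation thus stops at the latest when $e^{-R_0^2/4}\le Z/2$, so that

$$R_0\le C\Big(\Lambda+\sqrt{\max\{0,\ln(1/Z)\}}\Big).\tag{22}$$

When it stops, (19) and $W_1\le W_0$ give $W_0\le2e^6KZ$. The acceptance probability of a trial therefore obeys

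$$\frac Z{W_0+W_1}\ge\frac1{4e^6K(R_0)}\ge\frac1{CR_0^c}.\tag{23}$$

### 3.4. Deciding the acceptance in finite mean time

The weight (11) depends on the whole path, so it can only be approximated. We compare successive approximations with one uniform variate until the outcome is certain, as in Devroye's series method [19].

An error $\epsilon$ leaves the test undecided with probability of order $\epsilon$. A finite mean cost therefore requires an error that decays faster than the inverse of the work, which Riemann sums do not provide. Appendix C proves the following statement.

**Free bridge with error bounds.** *One can generate a standard bridge $b$ level by level, together with a number $S\ge1$ that is known from the start, at bounded mean cost. All moments of $S$ are finite. Level $m$ costs $O(2^m)$ on average, given the previous levels. It provides a piecewise quadratic function $b_m$ that equals $b$ at the multiples of $2^{-m}$, with*

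$$\|b-b_m\|\le CS(m+1)2^{-m/2}.\tag{24}$$

*Let $u(t,y)$ be $C^3$ on each closed strip $I\times\mathbb R^d$, where $I$ is dyadic of level $m_0$. Suppose that its derivatives of orders $0$ to $3$ are bounded by $\|u\|$ for $|y|\le CS$. For $m\ge2m_0$, one can compute in $O(2^m)$ operations a number $G_m$ such that*

$$\Big|\int_0^1dt\,u(t,b(t))-G_m\Big|\le C\|u\|\,S^3\,2^{-6m/5}.\tag{25}$$

*These bounds hold with probability one, simultaneously for all such $u$ and $m$.*

Consider one trial. Let $\mathcal P$ denote any computable bound of the form $C(RS2^n)^c$, with $n=0$ for the lattice proposal.

The proposed path is $b$ plus a known piecewise linear function, whose number of pieces, size and slope are at most $\mathcal P$. This remains true when the frame coefficients are moved by at most 1. By (H1) and (25), we can evaluate $F$, $\Phi$ and $J$ on any such path with error $\mathcal P2^{-6m/5}$, at cost $\mathcal P2^m$. The fourth derivative of $V$ is needed here, for $J$.

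By (24), the Lévy coefficients of $b$ at level $m$ are at most $CS(m+1)$. This is below $2^{m/4}$ once $2^m\ge CS^8$. In $\mathcal P$ operations we can therefore find exactly the witness, the frame, $H(x)$, and $\max(\rho,1)$ with or without the frame coefficients.

We reject if $\rho(x)>R+2$ or if there is no good frame. Next we compute $F(x)$ to within $\gamma$, and reject if the estimate is further than $2\gamma$ from $a$. In all these cases $w_R=0$, by its definition and (12).

In the remaining case $|F(x)-a|\le3\gamma$, so $\xi^*$ exists by (P3). We iterate the contraction of (P3) $2m$ times, starting from $\xi$ and using the level-$m$ approximation of $F$. Each step halves the error and adds at most $\mathcal P2^{-6m/5}$. Once $2^m\ge\mathcal P$, the iterates stay within distance 1 of $\xi$, inside $\mathcal C$. We obtain $\xi^*$, $J(\xi^*)$ and $\Phi(x^*)$ with error $\mathcal P2^{-6m/5}$.

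For a proposal that has survived so far, $H\ge Ke^{-\Phi(x)}$. Hence $w_R/H$ is the product of five factors,

$$\chi_R(\rho(x^*)),\qquad \kappa(\xi-\xi^*),\qquad \frac{\varphi(\xi^*)}{\varphi(\xi)},\qquad \frac1{|\det J(\xi^*)|},\qquad \frac{e^{-\Phi(x^*)}}{H(x)},$$

each bounded by $\mathcal P$. Each is also $\mathcal P$-Lipschitz in $\xi^*$, $J(\xi^*)$ and $\Phi(x^*)$, within distance $1/\mathcal P$ of their true values. This is why we chose continuous cutoffs $\chi_R$ and $\kappa$.

The acceptance probability is thus known to within $\mathcal P2^{-6m/5}$ after $\mathcal Pm2^m$ operations. The mean cost of the test is at most

$$\mathcal P+\sum_m\mathcal P\,(m+1)2^{m+1}\cdot\mathcal P\,2^{-6m/5}\le C(RS2^n)^c.\tag{26}$$

The exponent $c$ in (26) does not depend on $R_*$, so we may take $R_*\ge c+1$. The mean of $2^{cn}$ given $R$ is then at most 2. The variable $R-R_0$ has geometric tails, and $S$ is independent of $(R,n)$. A trial therefore costs at most $CR_0^c$ on average. Wald's identity, with (22) and (23), proves (ii).

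After acceptance we keep refining the same $b$, until (24) and the error on $\xi^*$ together guarantee the accuracy $\varepsilon$. This costs $\mathcal P\varepsilon^{-2}\ln^2(1/\varepsilon)$. Conditioning on acceptance increases the mean by at most the factor $4e^6K(R_0)$. This proves (iii).

As a by-product, $W_0+W_1$ times the fraction of accepted trials is an unbiased estimator of $Z$. By (23), it reaches relative root-mean-square error $\varepsilon$ after $CR_0^c\varepsilon^{-2}$ trials, however small $Z$ is.

## 4. Application to specific global constraints

We take $X_0=X_f=0$. It remains to check (H2) and to exhibit one Lipschitz path that satisfies the constraint.

### 4.1. Generating bridges with an arbitrary smooth observable in one dimension

Let $d=k=1$, and let $\mathcal V$ be any $C^4$ function with polynomially bounded derivatives. Set $A_f=v\,t_f$, where $\inf\mathcal V<v<\sup\mathcal V$.

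Suppose first that $v\ne\mathcal V(0)$, and put $\theta=t_f|v-\mathcal V(0)|$. A path with $|F-a|\le\theta/2$ has a time at which $|V(x(t))-V(0)|\ge\theta/2$. By the mean value theorem, $|V'(y)|\ge\theta/(2\|x\|)$ at some point $y$ between $0$ and $x(t)$. The path visits this point, so (H2) holds for $\Lambda\ge2/\theta$. If instead $\mathcal V'(0)\ne0$, then (H2) holds with $t_1=0$, whatever the value of $v$.

Trapezoidal paths with steep ramps give time averages of $\mathcal V$ on either side of $v$. Some convex combination of two of them gives exactly $v$. After rescaling, its Lipschitz constant is proportional to $(Dt_f)^{-1/2}$. We conclude:

*For every such $\mathcal V$ and $v$, except when both $v=\mathcal V(0)$ and $\mathcal V'(0)=0$, Brownian bridges with $\int_0^{t_f}dt\,\mathcal V(X)=v\,t_f$ can be generated exactly in mean time at most $C_{\mathcal V,v}\,(t_f+t_f^{-1}+D+D^{-1})^c$.*

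This answers the question of [4] for smooth observables. The same bound holds in any fixed confining polynomial potential, since then $\Psi''\le C_\Psi(1+|\Psi'|)$ and $\mathcal U\ge-C'_\Psi(1+D)$.

### 4.2. Generating bridges with a fixed generalised area

Let $\mathcal V$ be a homogeneous polynomial of degree $n\ge1$ on $\mathbb R^d$, and let $A_f\ne0$ have a sign that $\mathcal V$ takes. If $|F-a|\le|a|/2$, then $|V(x(t))|\ge|a|/2$ at some time. Euler's identity $y\cdot\nabla V=nV$ gives $|\nabla V|\ge n|a|/(2d\|x\|)$ at that time, which proves (H2). A suitably scaled tent satisfies the constraint. The mean cost is therefore polynomial in $|A_f|$, $t_f$, $D$ and their inverses.

This covers the generalised area $\int X^n$ for every $n$. It covers the Ornstein–Uhlenbeck problem of [7, 8] with pinned endpoints, on both sides of its dynamical phase transition. It also covers a fixed number of particles in a harmonic trap, with a smooth pair interaction whose derivatives are bounded, conditioned for instance on $\int dt\sum_{i<j}|X_i-X_j|_2^2$.

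### 4.3. Generating bridges with several fixed moments

Let $d=1$ and $V=(y,y^2,\dots,y^k)$, with $k\ge2$ and $a_2>0$. A path with $F_2\ge a_2/2$ visits $k$ points with spacing $\sqrt{a_2/2}\,/k$. At these points the determinant (4) is $k!$ times a Vandermonde determinant, and so is at least $(a_2/2k^2)^{k(k-1)/4}$. Hence (H2) holds.

For $k=2$ and $a_1=0$, a scaled antisymmetric path satisfies the constraint. We thus obtain exact samples of a pinned interface with zero area *and* prescribed roughness. These two constraints were treated separately in [4].

## 5. Summary and outlook

We have constructed an exact sampler for bridges with general smooth time-integrated constraints. Its mean cost is polynomial in the logarithm of the inverse density of the constraint. It requires no solvable propagator, no convexity of a rate function, and no knowledge of the optimal path.

The exponent must grow with the dimension. Take $U=0$ and $a=3/4$. Let $V$ be a smooth radial bump of height 1 and radius 1, with nonzero slope at height $1/2$, centred at an unknown point of $\{3,6,\dots,3L\}^d$. Then (H1) and (H2) hold with $\Lambda$ independent of $L$, and some path with Lipschitz constant $O(L)$ satisfies the constraint. Every constrained path spends at least three quarters of its time in the bump, so an approximation with $\varepsilon=1/4$ reveals the centre. Each evaluation of $V$ tests at most one candidate. Any algorithm therefore needs of order $L^d$ evaluations on average.

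Our result is a complexity theorem, and we report no simulations. The exponents have not been optimised and are far too large for direct use: for $k=1$, the value of $N$ is of order $B^{136}$. Finding economical parameters for specific observables is the main practical question. It also remains to treat discontinuous observables, such as the occupation time solved in [4], as well as Lévy flights and non-Markovian processes.

## Appendix A. Local inversion of the constraint

Since $\Lambda\le R$, the functions $U$, $V_i$ and their first spatial derivatives are bounded by $B$ and are $B$-Lipschitz on $[0,1]\times\{|y|\le11R\}$.

Let $\rho(x)\le2R$. By (7), replacing $t$ by the left endpoint of its level-$\ell$ interval changes $\partial_\alpha V_i(t,x(t))$ by at most

$$10RB\,2^{-\ell/4}\le10B^{-k-1}.\tag{A.1}$$

The determinant in (4) is at least $1/B$ in absolute value. Under this replacement it changes by at most $k\,k!\,B^{k-1}\cdot10B^{-k-1}\le1/(4B)$. This proves (P1).

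We use the matrix norm induced by the maximum norm. For a good frame, Cramer's rule gives $\|M^{-1}\|\le2k!\,B^k$, and hence $\|(sM)^{-1}\|\le\Gamma/2$. The entry $J_{ij}$ is the integral of $\partial_{\alpha_j}V_i(t,x(t))$ against the $j$-th tent, which has area $s$. By (A.1), throughout $\mathcal C$,

$$\|(sM)^{-1}J-\mathrm{Id}\|\le2k!\,B^k\cdot10k\,B^{-k-1}\le\tfrac12 .$$

Since $\mathcal C$ is convex, the map in (P3) is $\frac12$-Lipschitz. It follows that

$$|\xi-\hat\xi|\le2\,\big|(sM)^{-1}(F(\xi)-F(\hat\xi))\big|\le\Gamma\,|F(\xi)-F(\hat\xi)|,$$

and that $\|J^{-1}\|\le\Gamma$. Also $\|J\|\le ksB\le1$, and the same bound holds for the derivative of $\Phi$. A determinant is bounded by the $k$-th power of the norm, so (P2) follows.

If $\rho(x)\le R+2$, the ball of radius 1 around $\xi$ lies in $\mathcal C$. If moreover $|F(x)-a|\le8\gamma$, the contraction moves $\xi$ by at most $4\Gamma\gamma=r/2$. It then maps the ball of radius $r$ around $\xi$ into itself, and has a fixed point there. This completes (P3).

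Finally, $|\ln\varphi(\xi)-\ln\varphi(\hat\xi)|\le k\cdot2R\,2^{\ell/4}\,r\le2k/B\le1$, which is (P4).

## Appendix B. Lower bound on the constrained mass

Let $\bar x$ be a bridge with Lipschitz constant $L$ and $F(\bar x)=a$. Its Lévy coefficients $\bar\xi_\lambda$ are bounded by $L$. Take $R=\lceil\max(R_*,\Lambda,L+2)\rceil$, and $N$ as in Section 3.1.

Consider the event that $|\xi_\lambda-\bar\xi_\lambda|\le\gamma/B$ for the $d(N-1)$ indices of level below $\log_2N$, and that $|\xi_\lambda|\le(R-1)2^{n/4}$ for all the others. By independence, (8) and (10), its probability is at least $\frac12(\gamma e^{-R^2}/B)^{dN}$.

On this event $\rho\le R-1$ and $\Phi\le B$, and the paths $x$ and $\bar x$ differ by at most $2\gamma/B$ at the times $i/N$. Comparing their Riemann sums gives $|F(x)-a|\le4\gamma$. By (15),

$$Z\ge\tfrac12\,e^{-2-B}\big(\gamma e^{-R^2}/B\big)^{dN}\ge e^{-CR^c}.$$

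## Appendix C. A free bridge with guaranteed error bounds

**Expansion.** On $[0,\frac12]$, define $\psi_1(t)=\sqrt3\,t(1-2t)$ and $\psi_2(t)=t(3t-1)$. Extend them to $[0,1]$ by $\psi_1(1-t)=-\psi_1(t)$ and $\psi_2(1-t)=\psi_2(t)$, and by zero elsewhere. Direct integration gives

$$\int\psi_j=0,\qquad \int\psi_1\psi_2=0,\qquad \beta_1:=\int\psi_1^2=\frac1{40},\qquad \beta_2:=\int\psi_2^2=\frac1{120}.$$

Their derivatives are Alpert's piecewise linear multiwavelets [20]. The normalised dyadic dilates of these derivatives, together with $1$ and $\sqrt3(1-2t)$, form an orthonormal basis of $L^2[0,1]$. Expanding white noise in this basis and dropping the constant mode gives the standard bridge

$$b(t)=\sqrt3\,t(1-t)\,\zeta_\emptyset+\sum_I|I|^{1/2}\sum_{j=1,2}\zeta_{I,j}\,\psi_j\Big(\frac{t-t_I}{|I|}\Big).$$

Here $I$ runs over all dyadic intervals, and the $\zeta$'s are independent standard Gaussian vectors in $\mathbb R^d$. Let $b_m$ be the partial sum over the levels below $m$. It is the piecewise parabolic approximation used in [21].

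**Typical levels.** Let $\zeta$ denote the vector of the $2d\,2^m$ scalar coefficients of level $m$. Group the intervals of level $m$ into blocks of $2^{\lfloor m/2\rfloor}$ consecutive ones. The vectors

$$v_{I,j}=|I|^{-3/2}\int_Idt\,[b_m(t)-b_m(t_I)]\,\psi_j\Big(\frac{t-t_I}{|I|}\Big)$$

are known from the earlier levels. We list the orthogonal projections $\Pi$ of $\zeta$ onto the following subspaces:

- each single coordinate;
- for each block and each $j,\alpha,\alpha'$, the direction of the linear form $\sum_Iv^\alpha_{I,j}\zeta^{\alpha'}_{I,j}$, when this form is nonzero;
- for each block and each $j,\alpha$, the span of the coordinates $\zeta^\alpha_{I,j}$;
- for each block, each $j$, each $\alpha<\alpha'$ and each sign, the span of the combinations $(\zeta^\alpha_{I,j}\pm\zeta^{\alpha'}_{I,j})/\sqrt2$.

In the last three cases $I$ runs over the block. There are at most $6d^22^m$ projections, and all the norms $|\Pi\zeta|_2$ can be computed in $O(2^m)$ operations. Writing $\nu$ for the rank of $\Pi$, we call $\zeta$ *typical* if

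$$\big|\,|\Pi\zeta|_2-\sqrt\nu\,\big|\le\theta_m:=4d(m+1)\qquad\text{for every listed }\Pi .$$

We also need a tilted law that favours atypical vectors. Choose a listed $\Pi$ and a sign uniformly, and multiply the component $\Pi\zeta$ of a Gaussian vector by $\sigma=1\pm\theta_m/\sqrt\nu$. If this number is not positive, use $\sigma=1$. The density $\tilde p$ of this law relative to the Gaussian is the average, over these choices, of

$$\sigma^{-\nu}\exp\big[(1-\sigma^{-2})|\Pi\zeta|_2^2/2\big].$$

If $\zeta$ is atypical, then for the offending projection and sign the logarithm of this term is at least

$$\tfrac\nu2(\sigma^2-1-2\ln\sigma)\ge\tfrac\nu2(\sigma-1)^2=\tfrac12\theta_m^2 .$$

With $o_m=2^{-(m+1)^2}$, every atypical vector therefore satisfies

$$\tilde p(\zeta)\ge\frac{e^{\theta_m^2/2}}{12d^22^m}\ge\frac4{o_m}.\tag{C.1}$$

**Sampling.** The following is a variant of the record-breaker technique of [17]. Draw a Poisson process of unit rate on $(0,\frac12]$, and flag level $m$ if the process has a point in $(o_{m+1},o_m]$. The flags are independent and finite in number. Their probabilities $\pi_m$ satisfy $o_m/4\le\pi_m\le o_m$.

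At an unflagged level, draw Gaussian vectors until one is typical. At a flagged level, first draw $\zeta$ from the tilted law. If it is atypical, keep it with probability $1/(\pi_m\tilde p(\zeta))$, which is at most 1 by (C.1). In every other case, proceed as at an unflagged level.

Given the earlier levels, atypical vectors are thus produced with exactly their Gaussian density. The remaining probability is spread over the typical vectors in proportion to the Gaussian density. So $\zeta$ is exactly standard Gaussian. The atypical set has probability at most $\pi_m\le\frac12$, so at most two Gaussian draws are needed on average.

At the start, we generate all levels up to the last flagged one. We let $S$ be $4d+|\zeta_\emptyset|$ plus the sum of $|\zeta|_2+\sqrt{2d\,2^m}$ over these levels. All later levels are typical. Hence, for every $m$ and every listed $\Pi$,

$$\big|\,|\Pi\zeta|_2-\sqrt\nu\,\big|\le\omega_m:=S(m+1).\tag{C.2}$$

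The last flagged level is at least $m$ with probability at most $o_m$. By the Minkowski and Cauchy–Schwarz inequalities, all moments of $S$ are finite. The same tail bound shows that the initial cost has bounded mean.

**Quadrature.** By (C.2), the coefficients of level $m$ are at most $2\omega_m$. Summing over levels gives (24). It also shows that $b$, $b_m$ and $b_{m+1}$ vary by at most $C\omega_m2^{-m/2}$ on each interval of level $m$. In particular $|v_{I,j}|\le C\omega_m$.

Let $T_I$ be the second-order Taylor polynomial of $u$ at $p_I=(t_I,b(t_I))$, and let $\nabla^2$ be the Laplacian in $y$. We take

$$G_m=\sum_{|I|=2^{-m}}\Big[\int_Idt\,T_I(t,b_m(t))+\frac{|I|^2}{30}\,\nabla^2u(p_I)\Big],$$

which involves only integrals of polynomials.

Put $E_m=\int_0^1dt\,u(t,b_m(t))$. In both $E_m$ and $E_{m+1}$, replace $u$ by $T_I$ on each interval of level $m$. The error is $O(\|u\|\omega_m^32^{-3m/2})$. In the difference $E_{m+1}-E_m$, the gradient term vanishes because $\int\psi_j=0$, and the mixed time–space term is $O(\|u\|\omega_m2^{-3m/2})$. What remains is

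$$\sum_I|I|^2\sum_{\alpha,\alpha'}\partial_\alpha\partial_{\alpha'}u(p_I)\Big[Y_I^{\alpha\alpha'}+\frac{\delta_{\alpha\alpha'}}{60}\Big],$$

where

$$Y_I^{\alpha\alpha'}=\sum_{j=1,2}\Big[v^\alpha_{I,j}\zeta^{\alpha'}_{I,j}+\frac{\beta_j}2\big(\zeta^\alpha_{I,j}\zeta^{\alpha'}_{I,j}-\delta_{\alpha\alpha'}\big)\Big].$$

Each $Y_I$ is $O(\omega_m^2)$. By (C.2), and polarisation when $\alpha\ne\alpha'$, the sum of the $Y_I$ over a block is $O(\omega_m^22^{m/4})$.

Since $m\ge2m_0$, each block lies in one strip, and the Hessian $\partial_\alpha\partial_{\alpha'}u(p_I)$ varies over it by $O(\|u\|\omega_m2^{-m/4})$. We freeze the Hessian on each of the $O(2^{m/2})$ blocks. Both the frozen sum and the error made in freezing are then $O(\|u\|\omega_m^32^{-5m/4})$.

The Riemann sum $\sum_I|I|\,\nabla^2u(p_I)$ differs from $\int_0^1dt\,\nabla^2u(t,b(t))$ by $O(\|u\|\omega_m2^{-m/2})$. Therefore

$$E_{m+1}-E_m=\frac{2^{-m}}{60}\int_0^1dt\,\nabla^2u(t,b(t))+O\big(\|u\|\,\omega_m^3\,2^{-5m/4}\big).$$

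Summing from $m$ to infinity gives the coefficient $2^{-m}/30$, which matches the correction in $G_m$. The total error is $O(\|u\|S^3(m+1)^32^{-5m/4})$. Since $(m+1)^32^{-5m/4}\le C\,2^{-6m/5}$, this proves (25).

## References

[1] S. N. Majumdar and H. Orland, J. Stat. Mech. (2015) P06039.

[2] T. Sottinen and A. Yazigi, Stoch. Process. Appl. **124** (2014) 3084.

[3] A. Mazzolo, J. Stat. Mech. (2017) 023203.

[4] B. De Bruyne, S. N. Majumdar, H. Orland and G. Schehr, *Generating stochastic trajectories with global dynamical constraints*, arXiv:2110.07573.

[5] C. Monthus, *Microcanonical conditioning of Markov processes on time-additive observables*, arXiv:2111.05696.

[6] R. Chetrite and H. Touchette, Ann. Henri Poincaré **16** (2015) 2005.

[7] D. Nickelsen and H. Touchette, Phys. Rev. Lett. **121** (2018) 090602.

[8] N. R. Smith, Phys. Rev. E **105** (2022) 014120.

[9] J. Bierkens, F. van der Meulen and M. Schauer, Adv. Appl. Probab. **52** (2020) 173.

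[10] T. Grafke, *Sampling conditioned diffusions via Pathspace Projected Monte Carlo*, arXiv:2506.15743.

[11] A. Beskos and G. O. Roberts, Ann. Appl. Probab. **15** (2005) 2422.

[12] J. Blanchet, J. Jin and H. Liu, *Exact simulation of multivariate diffusions and bridges*, arXiv:2610.11330.

[13] H. F. Trotter and J. W. Tukey, in *Symposium on Monte Carlo Methods* (Wiley, 1956).

[14] R. Arratia and S. DeSalvo, Combin. Probab. Comput. **25** (2016) 324.

[15] M. Dyer, *Approximate counting by dynamic programming*, Proc. 35th ACM STOC (2003) 693.

[16] A. Beskos, S. Peluchetti and G. O. Roberts, Bernoulli **18** (2012) 1223.

[17] J. Blanchet, X. Chen and J. Dong, Ann. Appl. Probab. **27** (2017) 275.

[18] J. Blanchet and F. Zhang, Adv. Appl. Probab. **52** (2020) 1003.

[19] L. Devroye, *Non-Uniform Random Variate Generation* (Springer, 1986).

[20] B. K. Alpert, SIAM J. Math. Anal. **24** (1993) 246.

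[21] J. Foster, T. Lyons and H. Oberhauser, SIAM J. Numer. Anal. **58** (2020) 1393.
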